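\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{result}{Result}
\newcommand{\ep}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Global dynamics of coupled Josephson junctions\\ driven by fields of opposite phase}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simulations indicate that two resistively coupled Josephson junctions cease to be chaotic when their rf fields differ in phase by $\pi$. We prove this effect and determine its limits. A stable periodic state is shown to exist in an explicit parameter region containing the simulated operating point. For strong coupling, every solution becomes periodic or quasi-periodic, even when the junctions are very weakly damped. In the hysteretic regime the retrapping current must be excluded: we prove that chaos survives in a narrow window near it, however strong the coupling.
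\end{abstract}

\section{Introduction}

An underdamped Josephson junction in an rf field is one of the standard examples of a chaotic device \cite{hub}. Its chaos restricts the design of voltage standards \cite{kautz}, and its speed makes control without feedback attractive. One such method adds a weak periodic signal \cite{brai}. Another drives coupled oscillators with different phases. This has been studied for Duffing oscillators \cite{yin} and for chains of pendula \cite{brandt,chacon}, by simulation and by approximate reductions.

Nayak and Kuriakose \cite{nk} applied the second method to the resistively coupled pair of Blackburn, Baker and Smith \cite{black}. They found numerically that a phase difference $\theta=\pi$ gives periodic motion over wide parameter ranges. They also noted that the mean phase feels the rf amplitude multiplied by $\cos(\theta/2)$, and this observation is our starting point. It does not settle the matter, because it neglects the relative phase, which is driven most strongly at $\theta=\pi$. Later simulations showed a similar suppression in arrays \cite{array}.

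The theorems known to us that exclude chaos in driven junctions assume heavy damping, which is $\beta>2$ for one junction in the units used below \cite{levi,qsz,ssz}. The junctions of Ref.~\cite{nk} have $\beta=0.15$. Coexisting states of dc-biased pairs have been explored numerically \cite{ueta,he}, and horseshoes of a single undamped driven pendulum have been established with computer assistance \cite{cap}. We know of no proof that the phase difference suppresses chaos in underdamped junctions, and no description covering all initial conditions.

The present work supplies both. Section 2 sets up the equations and states the classical facts we use. In Section 3 we first prove that the periodic state exists and is stable at the parameters of Ref.~\cite{nk} (Result~\ref{r1}). We then increase the coupling and treat the zero-voltage solutions of an arbitrary array (Result~\ref{r2}). This leads to the main theorem, which classifies all solutions of the pair (Result~\ref{r3}). Finally we show that chaos remains near the retrapping current (Result~\ref{r4}). Section 4 discusses the consequences and what is left open.

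\section{Theory}

In the resistively and capacitively shunted model, with time and current normalized by the plasma frequency and the critical current, the pair obeys \cite{nk}
\begin{equation}\label{pair}
\begin{aligned}
\ddot\phi_1+\beta\dot\phi_1+\sin\phi_1&=I+i_0\cos\Omega t-\alpha_s(\dot\phi_1-\dot\phi_2),\\
\ddot\phi_2+\beta\dot\phi_2+\sin\phi_2&=I+i_0\cos(\Omega t+\theta)-\alpha_s(\dot\phi_2-\dot\phi_1).
\end{aligned}
\end{equation}
Here $\beta>0$ is the damping, $I\ge0$ the dc bias, $\alpha_s$ the coupling and $\dot\phi_j$ the voltage. We put
\[
T=2\pi/\Omega,\qquad \gamma=\beta+2\alpha_s,\qquad \ep=1/\gamma .
\]
The stroboscopic map is the time-$T$ map, with phases taken modulo $2\pi$.

Let $x=(\phi_1+\phi_2)/2$ and $y=(\phi_1-\phi_2)/2$. The points $(x,y)$ and $(x+\pi,y+\pi)$ describe the same state. After a shift of time,
\begin{equation}\label{xy}
\ddot x+\beta\dot x+\sin x\cos y=I+\ep b\cos\Omega t,\qquad
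\ddot y+\gamma\dot y+\cos x\sin y=B\sin\Omega t,
\end{equation}
where $\ep b=i_0\cos(\theta/2)$ and $B=i_0\sin(\theta/2)$. We shall have $\theta-\pi=O(\ep)$, so that $b$ is bounded.

Let $p(t)=-\ep(B/\Omega)\cos\Omega t+O(\ep^2)$ be the periodic solution of $\ddot p+\gamma\dot p=B\sin\Omega t$ with zero mean. With $w=(\dot y-\dot p)/\ep$ and $z=y-p+\ep^2w$, the first order form of Eq.~\eqref{xy} is
\begin{equation}\label{first}
\begin{aligned}
\dot x&=v,&\dot v&=I-\beta v-\sin x\cos y+\ep b\cos\Omega t,\\
\dot z&=-\ep\cos x\sin y,\qquad&\ep\dot w&=-w-\cos x\sin y .
\end{aligned}
\end{equation}
Every solution eventually satisfies $|w|\le2$ and $|v|\le v_0$, with $v_0$ independent of $\ep$. Then $y=z+O(\ep)$. Strong coupling thus makes the relative phase slow, but not necessarily small. Freezing it gives the pendulum
\begin{equation}\label{frozen}
\ddot x+\beta\dot x+c\sin x=I,\qquad c=\cos z .
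\end{equation}
The sign of $c$ is reversed by $x\mapsto x+\pi$. For $I>0$ and $c\ge0$ the following facts are classical \cite{avk,lhm,urabe}.
\begin{itemize}
\item[(P1)] Every compact limit set is an equilibrium, a homoclinic loop around the cylinder, or a running cycle $\Gamma_c$ on which $v>0$. The cycle, when present, is unique and exponentially stable. For $c<I$ it attracts all solutions. For $c>I$ there is a sink with $\cos x>0$ and a saddle with $\cos x<0$.
\item[(P2)] If $\Gamma_c$ exists there is no loop, and the separatrix leaving the saddle (or saddle-node) to the right tends to $\Gamma_c$. At $c=I$ the cycle exists exactly when $\beta<\beta_*\sqrt I$, where $\beta_*\approx1.19$.
\item[(P3)] For $c=1$ and $\beta<\beta_*$ there is a retrapping current $I_r(\beta)\in(0,1)$, close to $4\beta/\pi$ for small $\beta$. There is a cycle for $I>I_r$ and a loop for $I=I_r$. For $I<I_r$ there is neither, and the right separatrix falls into the next sink.
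\end{itemize}

On $\Gamma_c$ we have $\ddot v+\beta\dot v+cv\cos x=0$. Dividing by $v$ and averaging over a period, as in Hopf's Riccati argument \cite{hopf}, gives
\begin{equation}\label{sign}
c\,\langle\cos x\rangle=-\langle(\dot v/v)^2\rangle<0\qquad(c\ne0).
\end{equation}
By Eq.~\eqref{first}, rest at the sink therefore pulls the two phases together, while running or lingering at the saddle pushes them apart.

We also use the persistence theorem \cite{fen,hps}. Suppose a compact invariant manifold attracts exponentially and its tangential growth and decay are subexponential. Then, for any finite $r$, it persists under small smooth perturbations as a locally invariant $C^r$ manifold with $C^r$ dependence on parameters. Every solution that stays near it, away from its boundary, converges exponentially to a solution on it.

\section{The effect of phase difference}

\paragraph{The periodic state.}
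The operating point of Ref.~\cite{nk} is $\beta=0.15$, $\Omega=0.6$, $\alpha_s=0.45$, $i_0=0.7$, $I=0.3$. We begin with a region that contains it.

\begin{result}\label{r1}
Let $\beta=0.15$, $\Omega=0.6$ and $\theta=\pi$. For all $\alpha_s\ge0.45$, $0\le i_0\le0.7$ and $0\le I\le0.3$, Eq.~\eqref{pair} has an exponentially stable $T$-periodic solution with $\phi_2(t)=\phi_1(t+T/2)$ and $|\phi_j|<1.2$.
\end{result}

\begin{proof}
Put $\phi_1=\phi(\tau)$ and $\phi_2=\phi(\tau+\pi)$, where $\tau=\Omega t+\tau_0$. Eq.~\eqref{pair} becomes
\begin{equation}\label{scalar}
H\phi+\sin\phi=I+i_0\cos(\tau-\tau_0).
\end{equation}
The operator $H$ multiplies $e^{\ii n\tau}$ by $H_n=-0.36n^2+0.6\,\ii nd_n$, where $d_n=\beta$ for even $n$ and $d_n=\gamma\ge1.05$ for odd $n$.

\emph{Step 1: a trial function.} For $(a_0,a_1)\in[0,0.366]\times[0,0.87]$ write $S=\sin a_0$, $C=\cos a_0$, and let $J_n=J_n(a_1)$ be the Bessel functions. At the upper corner of this rectangle the power series give, to five decimals,
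\begin{gather*}
S=0.35788,\qquad C=0.93377,\\
J_0,\dots,J_5=0.81954,\ 0.39512,\ 0.08878,\ 0.01308,\ 0.00144,\ 0.00013 .
\end{gather*}
With $\ell=1.44-CJ_0\in[0.44,0.675]$, define
\[
u_2=\frac{2SJ_2}{-\ell+0.18\,\ii}=-(a_2+\ii b_2),\qquad
\Phi=a_0+a_1\cos\tau+\re(u_2e^{2\ii\tau}).
\]
Throughout the rectangle,
\begin{equation}\label{bounds}
a_2\ge2.76\,SJ_2,\qquad 0\le b_2\le0.38|u_2|,\qquad |u_2|\le0.105\,a_1<0.092 .
\end{equation}
The first two bounds follow from the range of $\ell$. For the third, the logarithmic derivatives of $|u_2|/a_1$ in $a_0$ and $a_1$ are at least $\cot a_0-S/0.44>0$ and $1/a_1-J_3/J_2-J_1/0.44\ge1.14-0.16-0.90>0$. The maximum is therefore the corner value $0.1046$.

Put $h=1-\cos\tau$. Using $\cos2\tau\ge1-4h$ and $|\sin2\tau|\le2\sqrt{2h}$, and maximizing over $h$, we get for $a_1>0$
\[
\Phi\le a_0+a_1-a_2+\frac{2b_2^2}{a_1-4a_2}\le a_0+a_1-2.76\,SJ_2+0.005 .
\]
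The last expression increases in both variables. Hence $-0.97<\Phi<1.154$.

\emph{Step 2: the residual.} Expand $\sin\Phi$ to first order in $u_2$ and use the Jacobi--Anger series. The choice of $u_2$ cancels the leading second harmonic, and
\[
H\Phi+\sin\Phi=\tilde I+\re\big(Fe^{\ii\tau}+r_3e^{3\ii\tau}+r_4e^{4\ii\tau}\big)+R,
\]
where
\begin{align*}
\tilde I&=SJ_0+CJ_2a_2,& F&=H_1a_1+2CJ_1-SJ_1u_2,\\
r_3&=-2CJ_3-SJ_1u_2,& r_4&=2SJ_4-CJ_2u_2 .
\end{align*}
The real part of $r_3$ is a difference of two numbers in $[0,0.0262]$, and its imaginary part lies in $[0,0.005]$. So $|r_3|\le0.027$. Also $|r_4|\le0.0093$.

Let $\|\cdot\|$ be the root mean square. The remainder $R$ has three parts. The Taylor remainder has norm at most $\frac12|u_2|^2\sqrt{3/8}<0.0026$. The harmonics $n\ge3$ of $\cos(a_0+a_1\cos\tau)$, multiplied by $\re(u_2e^{2\ii\tau})$, contribute at most $0.0007$. The harmonics $n\ge5$ of $\sin(a_0+a_1\cos\tau)$ contribute at most $0.0002$. Thus $\|R\|\le0.0035$.

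We now match the drive. On the side $a_0=0$ we have $\tilde I=0$. On $a_0=0.366$ we have $\tilde I\ge S(J_0+2.57J_2^2)>0.3$, since this bound decreases in $a_1$ and equals $0.3005$ at the corner. On $a_1=0$ we have $F=0$. On $a_1=0.87$,
\[
\operatorname{Im}F\ge0.548,\qquad \re F\ge-0.3132+J_1(2C+0.245S^2)\ge0.437,
\]
so $|F|>0.7$. The Poincar\'e--Miranda theorem gives a point with $\tilde I=I$ and $|F|=i_0$. We choose $\tau_0$ to match the argument of $F$.

\emph{Step 3: the exact solution.} Continue the sine linearly outside $[-1.2,1.2]$. Its slope then lies in $[0.36,1]$, so $E(e)=\sin(\Phi+e)-\sin\Phi-0.68e$ has Lipschitz constant $0.32$. The function $\phi=\Phi+e_1+e_2$ solves the modified Eq.~\eqref{scalar} if
\[
(H+0.68)e_1=-\re(r_3e^{3\ii\tau}+r_4e^{4\ii\tau}),\qquad (H+0.68)e_2=-R-E(e_1+e_2).
\]
For $|n|=0,\dots,4$ the numbers $|H_n+0.68|$ are at least $0.68$, $0.706$, $0.781$, $3.18$, $5.09$. For larger $|n|$ they are at least $0.36n^2-0.68$. Hence
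\[
\sup|e_1|\le0.0104,\qquad\|e_1\|\le0.0062,\qquad\sum_{n\in\mathbb Z}|H_n+0.68|^{-2}<10 .
\]
The equation for $e_2$ is a contraction in $L^2$ with ratio $0.32/0.68$. The norm $\varrho$ of its right side obeys $\varrho\le0.0035+0.32(0.0062+\varrho/0.68)$, so $\varrho\le0.0104$. By the Cauchy--Schwarz inequality, $\sup|e_2|\le\sqrt{10}\,\varrho<0.033$. Therefore $|\phi|<1.198$, and $\phi$ solves the unmodified equation.

\emph{Step 4: stability.} The argument is in the spirit of the Zhukovskii and Krein criteria \cite{ys}. The variation $X=(\xi,\eta)$ of $(x,y)$ obeys
\[
\ddot X+\operatorname{diag}(\beta,\gamma)\dot X+Q(t)X=0 .
\]
The matrix $Q$ is symmetric, with eigenvalues $\cos\phi_j\in[0.36,1]$. A shift by $T/2$ preserves its diagonal entries and reverses the sign of the others. These properties hold along the straight homotopy from $Q$ to the constant $0.68$, for which the system is stable. It suffices to exclude Floquet multipliers of modulus one for every such $Q$.

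If there is one, the half-period symmetry gives a nonzero solution in which $\xi$ has frequencies in $\omega_0+1.2\mathbb Z$ and $\eta$ has frequencies in $\omega_0+0.6+1.2\mathbb Z$. By complex conjugation we may take $\omega_0\in[0.6,1.2]$. Let $X_\omega$ be the Fourier coefficients, with $d=\beta$ for those of $\xi$ and $d=\gamma$ for those of $\eta$. Then $QX$ has coefficients $(\omega^2-\ii d\omega)X_\omega$. The symmetry of $Q$ and the inequality $(1-Q)(Q-0.36)\ge0$ give
\[
\sum d\omega|X_\omega|^2=0,\qquad\sum\big(d^2\omega^2-Y(\omega)\big)|X_\omega|^2\le0,
\]
where $Y(\omega)=(1-\omega^2)(\omega^2-0.36)\le0.1024$. We reach a contradiction if, for some $s$, every frequency satisfies
\begin{equation}\label{mult}
d^2\omega^2+sd\omega-Y(\omega)>0 .
\end{equation}

If $\omega_0\ge1$, take $s=0$. Indeed $Y>0$ only for $0.6<|\omega|<1$. No frequency of $\xi$ lies there, and for $\eta$ we have $\gamma^2\omega^2>0.39$ there.

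If $\omega_0<1$, put $s_0=\max\{0,\,Y(\omega_0)/(\beta\omega_0)-\beta\omega_0\}$. In
\[
Y(\omega)/\omega=(1-\omega)(\omega-0.6)(\omega+1.6+0.6/\omega)
\]
the last factor is at most $3.2$ on $[0.6,1]$ and at least $3.2$ for other $\omega>0$. Hence
\[
\beta s_0\le1.28(\omega_0-0.6),\qquad s_0\le0.854-0.15\,\omega_0 .
\]
At $s=s_0$, inequality \eqref{mult} is clear for all nonnegative frequencies other than $\omega_0$. A negative frequency $-u$ is of one of three kinds.
\begin{itemize}
\item For $\xi$ with $u=1.2-\omega_0$, we have $-Y(u)/u\ge1.28(\omega_0-0.6)\ge\beta s_0$.
\item For $\xi$ with $u\ge1.4$, we have $-Y(u)/u>1>\beta s_0$.
\item For $\eta$, we have $u\ge1.8-\omega_0$ and $\gamma u-Y(u)/(\gamma u)\ge1.768-1.05\,\omega_0>s_0$.
\end{itemize}
So \eqref{mult} holds at all of these. Its left side grows like $\omega^4$, so it still holds when $s$ is slightly larger than $s_0$. It then holds at $\omega_0$ too.
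\end{proof}

\paragraph{Zero-voltage motion at strong coupling.}
Result~\ref{r1} says nothing about distant initial conditions. We next treat all solutions that do not run, and we can do so for any array. Consider
\begin{equation}\label{arr}
\ddot\phi+D\dot\phi+g(\phi)=f(t),\qquad g_j(\phi)=\sin\phi_j-I_j,\qquad D=\beta+\alpha_sL,
\end{equation}
where $|I_j|<1$ and $L$ is the Laplacian of a connected resistor network with $N\ge2$ nodes. Let $\gamma=1/\ep$ be the largest eigenvalue of $D$, which agrees with our notation for the pair. The drive $f$ is continuous and $T$-periodic, has zero time average, and is bounded uniformly in $\ep$.

\begin{result}\label{r2}
Suppose $\sum_jf_j(t)=O(\ep)$. For large $\alpha_s$, Eq.~\eqref{arr} has exactly $2^N$ bounded $T$-periodic solutions modulo $2\pi$. They are hyperbolic and exactly one is stable. Every solution along which $\sum_jI_j\phi_j$ is bounded above converges to one of them.
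\end{result}

\begin{proof}
We use the energy with the usual small cross term. Step 2 is a quantitative form of the robustness of multistable systems \cite{ae}. Estimates are needed because the slowest relaxation rate is only $O(\ep)$, the same order as the perturbation.

\emph{Step 1: a Lyapunov function.} Let $\nu=\ep/2\le\beta/4$. For a solution of $\ddot u+D\dot u+g(u)=e(t)$ set
\[
U=-\sum_j(\cos u_j+I_ju_j),\quad V=\tfrac12|\dot u|^2+U+\nu g\cdot\dot u,\quad Z=\dot u\cdot D\dot u+\nu|g|^2 .
\]
Then
\[
\dot V=-Z+\nu\sum_j\dot u_j^2\cos u_j-\nu g\cdot D\dot u+\dot u\cdot e+\nu g\cdot e .
\]
The last four terms are at most $\frac14\dot u\cdot D\dot u$, $\ \frac14\dot u\cdot D\dot u+\frac\nu2|g|^2$, $\ \frac14\dot u\cdot D\dot u+|e|^2/\beta$ and $\frac\nu4|g|^2+\nu|e|^2$. Hence
\begin{equation}\label{lyap}
\dot V\le-Z/4+C_0|e|^2,\qquad C_0=1/\beta+\beta/4 .
\end{equation}
The zeros $u_*$ of $g$ are nondegenerate. Fix $r>0$ so that the balls of radius $2r$ about them are disjoint and $|g(u)|$ is comparable to $|u-u_*|$ in each.

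\emph{Step 2: finitely many transitions.} Let $P$ be the periodic solution of $\ddot P+D\dot P=f$ with zero mean. Diagonalizing $D$ shows that $P=O(\ep)$. Thus $u=\phi-P$ satisfies the equation of Step 1 with $e=O(\ep)$. So $\dot V\le-Z/8$ outside a set $\mathcal N=\{Z\le C_1\ep^2\}$. In $\mathcal N$, the point $u$ is within $O(\ep^{1/2})$ of some $u_*$, and $V=U(u_*)+O(\ep)$.

The velocities are bounded, so the hypothesis makes $V$ bounded below. The solution therefore returns to $\mathcal N$ at arbitrarily late times. Call an excursion from $\mathcal N$ long if it reaches distance $r$ from the zero near which it began. Since $Z\ge2\sqrt{\beta\nu}\,|g||\dot u|$, a long excursion lowers $V$ by at least a fixed multiple of $\ep^{1/2}$. Between two consecutive long excursions the net change of $V$ is $O(\ep)$. For small $\ep$ there can be only finitely many long excursions. Hence $u$ finally stays within $r$ of one zero $u_*$.

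\emph{Step 3: convergence.} Put $Q_*=\operatorname{diag}(\cos u_{*j})$. For $n\neq0$ the matrix $Q_*-n^2\Omega^2+\ii n\Omega D$ has an inverse of norm at most $1/(\beta\Omega|n|)$, as the imaginary part of its quadratic form shows. So $\partial_t^2+D\partial_t+Q_*$ has an inverse on continuous $T$-periodic functions that is bounded uniformly in $\ep$. The contraction principle gives a periodic solution $\phi_*=u_*+P+O(\ep)$.

Now apply Step 1 to $u=u_*+\phi-\phi_*$. The error satisfies $|e|\le|\phi_*-u_*|\,|u-u_*|$. Within the ball of radius $2r$ this gives $C_0|e|^2=O(\ep^2)|g|^2\le\nu|g|^2/8$, and so
\begin{equation}\label{local}
\dot V\le-Z/8 .
\end{equation}
Thus $Z$ is integrable. It is also uniformly continuous, so it tends to zero and the solution converges to $\phi_*$.

The same calculation applies to the linearization about $\phi_*$, with $g(u)=Q_*u$. Then $V$ is a nondegenerate quadratic form that strictly decreases along nonzero solutions. By the inertia theorem no multiplier has modulus one, and the number outside the unit circle is the negative index of $V$. This equals the number of negative entries of $Q_*$.
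\end{proof}

\paragraph{Arbitrary initial conditions and dc bias.}
We return to the pair. Call $(\beta,I)$ \emph{admissible} if
\[
I=0,\qquad\text{or}\qquad I>1,\qquad\text{or}\qquad(\beta/\beta_*)^2<I<1\ \text{ and }\ I\ne I_r(\beta).
\]
For $\beta=0.15$ this includes every $I>0.016$ except $I=1$ and $I=I_r\approx0.19$.

\begin{result}\label{r3}
Let $(\beta,I)$ be admissible, and let $\Omega>0$, $i_0\ge0$ and $M>0$ be arbitrary. There is an $\alpha_0$, uniform on compact sets of such parameters, for which the following holds whenever $\alpha_s\ge\alpha_0$ and $|\theta-\pi|\le M/\alpha_s$.
\begin{itemize}
\item[(a)] Every solution of Eq.~\eqref{pair} is asymptotic, modulo $2\pi$, to a periodic or quasi-periodic solution. The stroboscopic map has zero topological entropy on its global attractor.
\item[(b)] Almost every solution tends to one of two states. The first, present for $I<1$, is a stable $T$-periodic solution with $\phi_j=\arcsin I+O(\ep)$. The second, present for $I>0$, is a running state with $\phi_1-\phi_2=\pi+O(\ep)$ modulo $2\pi$ and mean voltage $I/\beta+O(\ep)$. Each attracts a nonempty open set.
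\end{itemize}
\end{result}

\begin{proof}
Result~\ref{r2} covers all solutions when $I=0$, and those with $x$ bounded above when $0<I<1$. For $I>1$, Eq.~\eqref{xy} gives $x\to\infty$. It remains to study solutions with $I>0$ and $\sup_{t\ge0}x=\infty$, which we call unbounded. Steps 1 and 2 are needed only for $I<1$. In the compactness arguments the parameters may vary along the sequences, which gives the stated uniformity.

\emph{Step 1: a trap.} By (P1) and (P2), choose $\delta>0$ such that $I+3\delta<1$ and $\Gamma_c$ exists for $|c|\le I+3\delta$. Put $z_1=\arccos(I+\delta/2)$. For $|z|\le z_1$, surround the sink of Eq.~\eqref{frozen} by a small Lyapunov ellipse that depends smoothly on $z$ and lies in $\cos x>0$. For small $\ep$ the flow enters the union of these ellipses through its side. It also enters through the ends $z=\pm z_1$, by the equation for $\dot z$. An unbounded solution therefore avoids this trap.

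\emph{Step 2: drift of the relative phase.} We claim that there are $t_1,k_1>0$ with the following property for small $\ep$. On any segment of length $t_1$ that starts with $\cos z\ge I+\delta$ and avoids the trap, the average of $\cos x$ is at most $-k_1$.

Otherwise there are such segments of length $n$, with $\ep_n<n^{-2}$ and average above $-1/n$. Along them $z$ varies by at most $1/n$. A subsequence of their time averages converges to an invariant probability measure of Eq.~\eqref{frozen}, for some $c\ge I+\delta$. This measure gives no mass to the sink and has $\int\cos x\ge0$. But by (P1) and Poincar\'e recurrence it is carried by the saddle and $\Gamma_c$. On both the mean of $\cos x$ is negative, by (P1) and Eq.~\eqref{sign}. This proves the claim.

Over such a segment,
\[
z(t+t_1)-z(t)=-\ep\sin z(t)\int_t^{t+t_1}\cos x\,dt'+O(\ep^2).
\]
For a suitable $C_2$, the distance of $z$ from $\pi\mathbb Z$ thus grows by at least $\ep^2$ per segment while it lies between $C_2\ep$ and $\arccos(I+\delta)$. Since $|\dot z|\le\ep$, an unbounded solution satisfies one of the following for all large $t$:
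\[
\text{(A)}\quad|\cos z|\le I+2\delta,\qquad\qquad\text{(B)}\quad\sin z=O(\ep).
\]

\emph{Step 3: capture by the running cycles.} We claim that, for small $\ep$, an unbounded solution comes within any prescribed distance of $\Gamma_{\cos z}$ at arbitrarily late times, and that (B) cannot occur if $I<I_r$.

Take a sequence of counterexamples with $\ep_n\to0$. In the $n$th, choose a time at which $x$ first reaches a large multiple of $2\pi$, at least $n$ time units after all the eventual conditions have set in. Translate that time and that value to zero. A subsequence converges locally uniformly to a solution $X(t)$ of Eq.~\eqref{frozen} on the whole line. It has bounded velocity, $X(0)=0$, and $X(t)\le0$ for $t\le0$. It is not constant, since $I>0$.

For the limiting value of $c$ there is no loop. So either $X$ is $\Gamma_c$, or it leaves a saddle or saddle-node $x_u<0$. In the latter case it is the right separatrix, because the left one loses energy and cannot return to $x_u$. By (P2) and (P3), $X$ tends to $\Gamma_c$, except in case (B) with $I<I_r$, where it enters the interior of the trap. Either outcome contradicts the choice of the sequence.

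\emph{Step 4: motion along the cycles.} Apply the persistence theorem twice. In the fast time $t/\ep$ it eliminates $w$ from Eq.~\eqref{first}. It then applies to the manifold formed by the cycles $\Gamma_{\cos z}$ and the phase of the drive. We take $|\cos z|\le I+3\delta$ in case (A), $z$ near $0$ in case (B), and all $z$ if $I>1$. By Steps 2 and 3, every unbounded solution enters a trapping tube around this manifold and keeps away from its ends. It is therefore asymptotic to a solution on the manifold.

Let $\vartheta=\Theta(x,v,z)$ be the asymptotic phase of the frozen cycle, and $\omega(z)$ its frequency. On the manifold,
\begin{equation}\label{red}
\begin{aligned}
\dot\vartheta&=\omega(z)+\ep\,\Theta_v\Big(b-\frac B\Omega\sin x\sin z\Big)\cos\Omega t-\ep\,\Theta_z\cos x\sin z+O(\ep^2),\\
\dot z&=-\ep\cos x\sin z+O(\ep^2).
\end{aligned}
\end{equation}
The coefficients are evaluated on the frozen cycle. Here and below the remainder estimates include first derivatives. A change $\bar z=z+O(\ep)$ averages the second equation over $\vartheta$. By Eq.~\eqref{sign},
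\begin{equation}\label{avg}
\dot{\bar z}=\ep K(\bar z)\sin\bar z\cos\bar z+O(\ep^2),\qquad K=\langle(\dot v/v)^2\rangle/c^2 .
\end{equation}
The function $K$ is smooth and positive. At $c=0$, linearization gives $K=1/[2(\omega^2+\beta^2)]$ with $\omega=I/\beta$. Hence $\bar z$ finally stays within $O(\ep)$ of $z_*=0$ or $z_*=\pi/2$, modulo $\pi$.

Put $\bar z=z_*+\ep^{2/3}\zeta$ with $|\zeta|\le1$. Since $\omega$ is an even function of $\cos z$, we have $\omega'(z_*)=0$. Writing $\omega_*=\omega(z_*)$, we obtain
\[
\dot\vartheta=\omega_*+\ep\big[f_0(\vartheta)+f_1(\vartheta)\cos\Omega t\big]+O(\ep^{4/3})
\]
with smooth $f_0,f_1$. Let $m$ be the positive integer nearest to $\Omega/\omega_*$. Apart from the constant and the harmonics $\pm(m\vartheta-\Omega t)$, the Fourier terms of the bracket have frequencies at least $\min(\omega_*/2,\Omega)$ in modulus. A $T$-periodic change $\bar\vartheta=\vartheta+O(\ep)$ removes them. With $\chi=\bar\vartheta-\Omega t/m+\text{const}$ and $s=\ep t$, we are left with
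\begin{equation}\label{adler}
\frac{d\chi}{ds}=\Delta-k\sin m\chi+O(\ep^{1/3}),\qquad\frac{d\zeta}{ds}=\lambda\zeta+O(\ep^{1/3}).
\end{equation}
Here $k\ge0$ is bounded, while $\Delta$ need not be. The rate is $\lambda=K(0)>0$ at $z_*=0$ and $\lambda=-K(\pi/2)<0$ at $z_*=\pi/2$.

\emph{Step 5: the two annuli.} Over a fixed interval of $s$, the flow of Eq.~\eqref{adler} is $C^1$-close to the product flow obtained by dropping the remainders. This is uniform in $\Delta$, which does not enter the derivatives of the vector field.

As for an overdamped junction \cite{bkt}, the substitution $\tan(m\chi/2)=q_1/q_2$ linearizes the unperturbed $\chi$ equation:
\[
\frac{dq}{ds}=\mathsf Aq,\qquad\mathsf A=\frac m2\begin{pmatrix}-k&\Delta\\-\Delta&k\end{pmatrix},\qquad
\frac{\partial\chi(s)}{\partial\chi(0)}=\frac{|q(0)|^2}{|q(s)|^2}.
\]
If $|\Delta|\ge k$, then $\mathsf A^2=-\sigma^2$ with $\sigma\ge0$, and $\|\mathsf A\|\le\sigma+mk$. Thus $\|e^{s\mathsf A}\|\le2+mk|s|$, and the derivative above lies between $(2+mk|s|)^{-2}$ and $(2+mk|s|)^2$.

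Fix $s_1$ so that $e^{-|\lambda|s}(2+mks)^4<1/10$ for $s\ge s_1$. For $|s|\le s_1+1$ the derivative bounds extend, up to a factor $2$, to $|\Delta|\ge k-\delta_1$ for some $\delta_1>0$. Take an iterate of the stroboscopic map whose order is a multiple of $m$ and whose duration in $s$ lies in $[s_1,s_1+1]$. If $\lambda>0$, take its inverse. This map sends the annulus $|\zeta|\le1$ into itself.

If $|\Delta|\ge k-\delta_1$, the contraction in $\zeta$ dominates the square of the tangential contraction. The graph transform \cite{hps} shows that the maximal invariant set in the annulus is a normally hyperbolic $C^2$ circle. Every orbit that stays in the annulus is asymptotic to an orbit on this circle. Being maximal, the circle is invariant under the stroboscopic map itself. By the theorems of Poincar\'e and Denjoy \cite{kh}, motion on it is asymptotically periodic or is quasi-periodic.

If $|\Delta|\le k-\delta_1$, the chain recurrent set of the product map consists of $2m$ hyperbolic fixed points. These maps form a compact family, and the property persists under small $C^1$ perturbations. Every solution that stays in the annulus then tends to a hyperbolic periodic solution.

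\emph{Step 6: conclusion.} We have proved the first statement of (a). Every ergodic invariant measure is carried by a periodic orbit or an invariant circle. The variational principle therefore gives zero entropy.

The unstable solutions of Result~\ref{r2} and the invariant sets near $z_*=0$ have stable manifolds of positive codimension. They attract a set of measure zero. The annulus at $z_*=\pi/2$ is trapping and lies on an attracting manifold, so it attracts an open set. There $\cos y=O(\ep)$ eventually, and averaging Eq.~\eqref{xy} gives $\beta\langle\dot x\rangle=I+O(\ep)$. This proves (b).
\end{proof}

The proof also locates a Shapiro step of the running state. At $z_*=\pi/2$ we have $\Theta=x+(v-\omega_*)/\beta$. Expanding to first order in $c$ gives $\Theta_z=\cos x/(\beta\omega_*)+\text{const}$ on the cycle. Near $I=\beta\Omega$ we thus have $m=1$, $k=B/(2\beta\Omega)$ and $\Delta=(\omega_*-\Omega)/\ep-1/(2\beta\omega_*)$. If $|\Delta|/k$ is bounded away from $1$ from below, Eq.~\eqref{adler} keeps $\chi$ bounded. So for fixed $i_0>0$ and $\rho<1$, and large $\alpha_s$, the mean voltage is exactly $\Omega$ whenever
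\[
\Big|I-\beta\Omega-\frac{\ep}{2\Omega}\Big|\le\rho\,\frac{\ep\,i_0}{2\Omega}.
\]

\paragraph{The retrapping current.}
We finally show that $I_r$ must be excluded from Result~\ref{r3}. Let $\beta<\beta_*$, and let $x_h(t)$ be the loop of Eq.~\eqref{frozen} at $c=1$, $I=I_r$. It runs from the saddle $x_u$ to $x_u+2\pi$. The positive function $\Psi=e^{\beta t}\dot x_h$ decays exponentially at both ends. Define
\[
W=\int_{\mathbb R}\Psi\,dt,\qquad G(\Omega)=\int_{\mathbb R}\Psi\sin x_h\,e^{2\ii\Omega t}\,dt .
\]
The function $G$ is analytic and not identically zero, so its real zeros are isolated.

\begin{result}\label{r4}
Let $\theta=\pi$, $i_0>0$, $G(\Omega)\ne0$ and $0<\rho<1$. For all large $\alpha_s$, and all $I=I_r+\ep^2\mu$ with
\begin{equation}\label{window}
\big|4\Omega^2W\mu/i_0^2+G(0)\big|\le\rho\,|G(\Omega)|,
\end{equation}
the stroboscopic map has a transverse homoclinic point. It therefore has a horseshoe and positive topological entropy.
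\end{result}

\begin{proof}
We use Palmer's form of the Melnikov method \cite{palmer}. Replace $\Omega t$ by $\Omega t+\sigma$ in the drive and in $p$. Seek $x=x_h+\ep^2\xi$ and $y=p+\ep^2\eta$, with $\xi,\eta$ bounded on $\mathbb R$ and $\xi(0)=0$. Eq.~\eqref{xy} becomes
\begin{equation}\label{ls}
\begin{aligned}
L_\beta\,\xi&=\mu+\frac{i_0^2}{4\Omega^2}\big[1+\cos(2\Omega t+2\sigma)\big]\sin x_h+O(\ep),\\
L_\gamma\,\eta&=-\ep^{-2}p\cos x_h+O(\ep),
\end{aligned}
\end{equation}
where $L_d=\partial_t^2+d\,\partial_t+\cos x_h$. On bounded sets of $(\xi,\eta,\sigma)$ the remainders and their first derivatives are $O(\ep)$ in the supremum norm.

Put $\kappa=-\cos x_u>0$ and $L_\gamma=L^0+n(t)$, where $L^0=\partial_t^2+\gamma\partial_t-\kappa$ and $n=\cos x_h+\kappa$ is integrable. The Green function of $L^0$ has $L^1$ norm $1/\kappa$ and supremum at most $\ep$. So the operator $(L^0)^{-1}n$ has norm $O(\ep)$, and $L_\gamma^{-1}$ is bounded uniformly in $\ep$. Both $(L^0)^{-1}p$ and $(L^0)^{-1}(np)$ are $O(\ep^2)$. Hence $\ep^{-2}L_\gamma^{-1}(p\cos x_h)$ is bounded, and so is its $\sigma$ derivative.

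On bounded functions, $L_\beta$ has kernel spanned by $\dot x_h$, and its range is defined by $\int\Psi f\,dt=0$ \cite{palmer}. Project the first equation of \eqref{ls} onto this range. The contraction principle then determines $(\xi,\eta)$ as $C^1$ functions of $\sigma$, bounded uniformly in $\ep$. The remaining condition is
\[
W\mu+\frac{i_0^2}{4\Omega^2}\Big[G(0)+\re\big(e^{2\ii\sigma}G(\Omega)\big)\Big]+O(\ep)=0,
\]
with the remainder small in $C^1$. By Eq.~\eqref{window} it has a simple zero. Thus Eq.~\eqref{ls} has a solution at which its linearization in $(\xi,\eta,\sigma)$ is invertible.

For large $|t|$ this solution stays near $\phi_1=\phi_2=x_u$, modulo $2\pi$. By Eq.~\eqref{local}, $Z$ is integrable at both ends. The solution is therefore homoclinic to the corresponding hyperbolic periodic solution of Result~\ref{r2}.

To check transversality, let $(\delta x,\delta y)$ be a bounded solution of the variational equation. By time translation, $(\dot x,\dot y,\Omega)$ solves the linearization in $(x,y,\sigma)$. Choose $a$ so that the first component of $(\delta x,\delta y,0)-a(\dot x,\dot y,\Omega)$ vanishes at $t=0$. Invertibility forces this triple to vanish. Hence $a=0$ and $\delta x=\delta y=0$. The stable and unstable manifolds thus meet transversally, and the Smale--Birkhoff theorem \cite{kh} gives the horseshoe.
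\end{proof}

\section{Conclusion}

We have proved that fields of opposite phase suppress chaos in a pair of underdamped junctions. A stable periodic state, as reported in Ref.~\cite{nk}, exists at the simulated operating point, and also for every larger coupling, smaller amplitude and smaller bias. For strong coupling and admissible bias the suppression holds for every initial condition. The reason is the sign in Eq.~\eqref{sign}. Running weakens the combined supercurrent and trapping strengthens it, so the pair cannot keep switching between the two.

Two qualifications of the numerical picture matter for devices. First, at strong coupling the periodic state coexists with an antiphase running state, even below the retrapping current of a single junction. Second, for all but isolated frequencies, a horseshoe survives in a bias interval of width of order $\alpha_s^{-2}$ near that current. We do not claim that this horseshoe attracts.

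Some questions remain. We have not computed the threshold $\alpha_0$, so at $\alpha_s=0.45$ only the local statement of Result~\ref{r1} is proved. We have also not treated the bias $I=1$, or the unbounded solutions for subcritical bias in the range $0<I\le(\beta/\beta_*)^2$.

\end{document}
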